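\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\defc}{defc}

\begin{document}
\title[Jacobi--Trudi determinants and the diagonal ideal]{$q,t$-Catalan numbers, Jacobi--Trudi determinants and generators for the diagonal ideal of $(\C^2)^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

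\begin{abstract}
Let $M=\bigoplus M_{d_1,d_2}$ be the space of minimal generators of the ideal of the diagonal locus of $(\C^2)^n$. Its Hilbert series is the $q,t$-Catalan number. Lee and Li bounded $\dim M_{d_1,d_2}$ by a partition number, determined when the bound is attained, and constructed bases in those cases. We give a short proof of all three statements. The main observation is that, when the $n$ points are placed on a formal curve, certain alternating polynomials turn into Jacobi--Trudi determinants.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The $q,t$-Catalan number $C_n(q,t)$ of Garsia and Haiman \cite{GHai} counts Dyck paths according to two statistics. We encode a path by its \emph{Dyck word}, a sequence of integers $w=(w_1,\dots,w_n)$ with $w_1=0$ and $0\le w_{i+1}\le w_i+1$. Put
$$\area(w)=\sum_i w_i,\qquad \dinv(w)=\#\{(i,j)\mid i<j,\ w_i-w_j\in\{0,1\}\}.$$
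The theorem of Garsia and Haglund \cite{GHag}, in the form given in \cite[Chapter 3]{Hag}, says that
\begin{equation}\label{eq:GH}
C_n(q,t)=\sum_w q^{\area(w)}t^{\dinv(w)},
\end{equation}
where $w$ runs over the Dyck words of length $n$.

Let $p(d,k)$ be the number of partitions of $k$ with at most $d$ parts. Lee and Li found exactly which coefficients of $C_n(q,t)$ are given by these numbers.

\begin{theoremalpha}[Lee--Li \cite{LL}]\label{thm:A}
Let $d_1,d_2\ge0$ be integers such that $k=\binom n2-d_1-d_2\ge0$, and put $\delta=\min(d_1,d_2)$. The coefficient of $q^{d_1}t^{d_2}$ in $C_n(q,t)$ is at most $p(\delta,k)$. It equals $p(\delta,k)$ exactly when
\begin{equation}\label{eq:cases}
k\le n-3,\qquad\text{or}\quad (k,\delta)=(n-2,1),\qquad\text{or}\quad\delta=0.
\end{equation}
\end{theoremalpha}

Behind this count is a statement in commutative algebra. In the ring $\C[x_1,y_1,\dots,x_n,y_n]$ consider the ideals
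$$I=\bigcap_{i<j}(x_i-x_j,\,y_i-y_j),\qquad \m=(x_1,y_1,\dots,x_n,y_n).$$
The finite-dimensional space $M=I/\m I$ of minimal generators of $I$ is the direct sum of its pieces $M_{d_1,d_2}$ of $x$-degree $d_1$ and $y$-degree $d_2$. By a theorem of Haiman \cite{H01,H02},
\begin{equation}\label{eq:H}
C_n(q,t)=\sum_{d_1,d_2}q^{d_1}t^{d_2}\dim M_{d_1,d_2}.
\end{equation}
Theorem \ref{thm:A} is therefore contained in the main theorem of \cite{LL} (Theorem C of the 2009 preprint), which reads as follows.

\begin{theoremalpha}[Lee--Li \cite{LL}]\label{thm:B}
In the notation of Theorem \ref{thm:A}, we have $\dim M_{d_1,d_2}\le p(\delta,k)$, with equality exactly in the cases \eqref{eq:cases}. In each of these cases a basis of $M_{d_1,d_2}$ can be written down explicitly.
\end{theoremalpha}

In this paper we give a short proof of Theorem \ref{thm:B}. Like the original proof, it takes \eqref{eq:GH} and \eqref{eq:H} as known. The only other result we quote is a textbook fact on representations of $\mathfrak{sl}_2$.

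The hard part of the theorem is to find $p(\delta,k)$ independent elements of $M_{d_1,d_2}$. Lee and Li detect independence by a linear map $\varphi$ with values in a polynomial ring $\C[\rho_1,\rho_2,\dots]$. They show that $\varphi$ is defined on $M$ by a rewriting algorithm for staircase forms, together with the main theorem of their earlier paper \cite{LL0}. They then assemble a basis from five kinds of blocks, whose leading terms are computed case by case.

We keep the map $\varphi$ and replace both steps. First, $\varphi$ is a single coefficient of the series obtained by substituting $y_i=g(x_i)$, and it vanishes on $\m I$ for degree reasons. Second, one formula attaches to each partition $\lambda$ of $k\le n-3$ a determinant in $I$ whose image is the Jacobi--Trudi determinant of $\lambda$. This gives bases made of single determinants when $\delta\le n-1$. For larger $\delta$ we apply a power of the operator $\sum y_i\partial/\partial x_i$. The basis elements are then explicit sums of determinants, whereas those of \cite{LL} have at most two terms.

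Several other works treat parts of the theorem. Bergeron and Chen \cite{BC} construct bases of the dual space of harmonic alternants for $k+\delta<n$, by means of an insertion algorithm on tableaux. They use determinants of Jacobi--Trudi type in differential operators, and two-row diagrams like ours occur among their leading terms. The $\mathfrak{sl}_2$-action on that space is well known; see for instance \cite{GZ}. Lee, Li and Loehr \cite[\S2]{LLL1} compute the coefficients for $n\to\infty$ combinatorially, and our upper bound is a variant of their argument and of the one in \cite{LL}. Recently Hawkes \cite[Corollary 5.36]{Haw1} recovered the coefficients with $k\le n-3$ from a formula valid for $k\le 2n-8$, and in \cite{Haw2} he proved the conjecture of \cite{LL} for that larger range. His results are enumerative and rest on a theory of Dyck symmetric functions.

We fix notation in \S2 and study $\varphi$ in \S3. The upper bound is proved in \S4 and the lower bound in \S5. In \S6 we determine the cases of equality, which completes the proof of Theorem \ref{thm:B}.

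\section{Notation}
\begin{itemize}
\item $\N=\{0,1,2,\dots\}$, and $[z^j]h$ is the coefficient of $z^j$ in a series $h$.
\smallskip

\item For a list $D=((a_1,b_1),\dots,(a_n,b_n))$ of points of $\N\times\N$, put
$$\Delta(D)=\det\big(x_j^{a_i}y_j^{b_i}\big)_{1\le i,j\le n}.$$
It has bi-degree $(\sum a_i,\sum b_i)$. It lies in $I$, because columns $i$ and $j$ agree modulo $(x_i-x_j,y_i-y_j)$.
\smallskip

\item $\Pi_{d,k}$ is the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ of $k$ with $\ell\le d$. The empty partition is the only partition of $0$; for it we set $\ell=\lambda_1=0$.
\smallskip

\item $\C[\rho]=\C[\rho_1,\rho_2,\dots]$. We set $\rho_0=1$, $\rho_i=0$ for $i<0$, and
$$\rho_\lambda=\rho_{\lambda_1}\cdots\rho_{\lambda_\ell},\qquad s_\lambda=\det(\rho_{\lambda_i-i+j})_{1\le i,j\le\ell}.$$
Both are $1$ for the empty partition.
\smallskip

\item The \emph{deficit} of a Dyck word $w$ of length $n$ is
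$$\defc(w)=\tbinom n2-\area(w)-\dinv(w).$$
For $d,k\in\N$, let $c_n(d,k)$ be the number of Dyck words of length $n$ with dinv $d$ and deficit $k$. By \eqref{eq:GH} and \eqref{eq:H},
\begin{equation}\label{eq:dim}
\dim M_{d_1,d_2}=c_n(d_2,k),\qquad k=\tbinom n2-d_1-d_2.
\end{equation}

\item Exchanging each $x_i$ with $y_i$ gives $M_{d_1,d_2}\cong M_{d_2,d_1}$. So it is enough to prove Theorem \ref{thm:B} for $d_2\le d_1$. It also follows that
\begin{equation}\label{eq:area}
c_n(d,k)=\#\{w\text{ of length }n\mid \area(w)=d,\ \defc(w)=k\}.
\end{equation}
\end{itemize}

\section{The map $\varphi$}

\subsection{Definition of $\varphi$ by substitution}

\begin{defn}
Let $g(z)=z+\rho_1z^2+\rho_2z^3+\cdots$. For $f\in I$, put
$$\tilde f=f(x_1,g(x_1),\dots,x_n,g(x_n))\in\C[\rho][[x_1,\dots,x_n]],$$
and let $\varphi(f)\in\C[\rho]$ be the coefficient of $x_1^0x_2^1\cdots x_n^{n-1}$ in $\tilde f$.
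\end{defn}

This substitution is familiar from the chart of the Hilbert scheme on which $y$ is a polynomial in $x$; see \cite{H98}.

\begin{lem}\label{lem:phi}
The map $\varphi$ vanishes on $\m I$, and so induces a linear map $M\to\C[\rho]$. For $D=((a_1,b_1),\dots,(a_n,b_n))$ we have
\begin{equation}\label{eq:det}
\varphi(\Delta(D))=\det\Big([z^{j-1}]\,z^{a_i}g(z)^{b_i}\Big)_{1\le i,j\le n}.
\end{equation}
\end{lem}

\begin{proof}
If $f\in I$, then $\tilde f$ vanishes on setting $x_i=x_j$, for any $i<j$. Each homogeneous component of $\tilde f$ in $x_1,\dots,x_n$ is therefore divisible by $\prod_{i<j}(x_j-x_i)$. Hence all terms of $\tilde f$ have degree at least $\binom n2$. If $f\in\m I$, they all have degree greater than $\binom n2$, because $g(0)=0$. Since $x_1^0x_2^1\cdots x_n^{n-1}$ has degree $\binom n2$, we get $\varphi(f)=0$.

After the substitution, column $j$ of $\Delta(D)$ involves only $x_j$. Taking the coefficient of $x_j^{j-1}$ in each column gives \eqref{eq:det}.
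\end{proof}

Formula \eqref{eq:det} shows that $\varphi$ is the map of \cite{LL}, up to the sign $(-1)^k$. Note that the series $z^{a_i}g(z)^{b_i}$ in row $i$ has lowest term $z^{a_i+b_i}$.

\begin{cor}\label{cor:top}
For $n\ge1$ and $0\le d\le\binom n2$ there is a Dyck word of length $n$ with dinv $d$ and deficit $0$.
\end{cor}

\begin{proof}
Write $d=\sum b_i$ with $0\le b_i\le i-1$, and put $a_i=i-1-b_i$. The matrix in \eqref{eq:det} is unitriangular, so $\Delta(D)$ is nonzero in $M$. Now apply \eqref{eq:dim}.
\end{proof}

\subsection{Relation between $\varphi$ and Jacobi--Trudi determinants}

\begin{defn}\label{defn:D}
Let $\lambda$ be a partition with $\ell$ parts such that $\lambda_1+\ell\le n-2$, and let $\ell\le r\le n-1$. Put $u=n-1-\ell$. The list $D(\lambda,r)$ consists, in this order, of
\begin{itemize}
\item the $u$ points $(0,0),(1,0),\dots,(u-1,0)$;
\item the $\ell$ points $(u+i-2-\lambda_i,\,1)$, for $i=1,\dots,\ell$;
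\item the point $(n-1-r+\ell,\;r-\ell)$.
\end{itemize}
All coordinates are nonnegative, since $u+i-2-\lambda_i\ge u-1-\lambda_1\ge0$.
\end{defn}

\begin{prop}\label{prop:JT}
If $\lambda$ is a partition of $k$ as in Definition \ref{defn:D}, then $\Delta(D(\lambda,r))$ has bi-degree $\big(\binom n2-k-r,\,r\big)$, and
$$\varphi(\Delta(D(\lambda,r)))=s_\lambda.$$
\end{prop}

The following example shows the whole computation.

\begin{exmp}
Take $n=7$, $\lambda=(2,2)$ and $r=2$. Then
$$D(\lambda,r)=((0,0),(1,0),(2,0),(3,0),(1,1),(2,1),(6,0)),$$
and \eqref{eq:det} reads
$$
\det\left(\begin{array}{cccc|cc|c}
1&0&0&0&0&0&0\\
0&1&0&0&0&0&0\\
0&0&1&0&0&0&0\\
0&0&0&1&0&0&0\\ \hline
0&0&1&\rho_1&\rho_2&\rho_3&\rho_4\\
0&0&0&1&\rho_1&\rho_2&\rho_3\\ \hline
0&0&0&0&0&0&1
\end{array}\right)
=\begin{vmatrix}\rho_2&\rho_3\\ \rho_1&\rho_2\end{vmatrix}=s_{(2,2)}.
$$
\end{exmp}

\begin{proof}[Proof of Proposition \ref{prop:JT}]
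The coordinate sums of the $n$ points are $0,1,\dots,n-1$, except that the one in position $u+i$ is lowered by $\lambda_i$ for $1\le i\le\ell$. The second coordinates add up to $r$. This gives the bi-degree.

In \eqref{eq:det}, the first $u$ rows and the last row are the corresponding rows of the identity matrix. Expanding along them leaves the minor on rows and columns $u+1,\dots,u+\ell$. Its $(i,j)$ entry is
\[
[z^{u+j-1}]\,z^{u+i-2-\lambda_i}g(z)=[z^{\lambda_i-i+j+1}]\,g(z)=\rho_{\lambda_i-i+j}.\qedhere
\]
\end{proof}

If $\rho_i$ is read as the complete symmetric function $h_i$, then $s_\lambda$ is a Schur function \cite[I.3]{Mac}. The next lemma is thus classical, and we recall a proof.

\begin{lem}\label{lem:indep}
The polynomials $s_\lambda$ are linearly independent.
\end{lem}

\begin{proof}
A permutation $\sigma$ contributes $\pm\prod_i\rho_{\lambda_i-i+\sigma(i)}$ to $s_\lambda$. The sequence $\lambda_i-i$ is strictly decreasing. By the rearrangement inequality, $\sum_i(\lambda_i-i+\sigma(i))^2$ is smallest only when $\sigma$ is the identity. So $s_\lambda-\rho_\lambda$ is a combination of monomials $\rho_\mu$ with $\sum\mu_i^2>\sum\lambda_i^2$, and the $s_\lambda$ are unitriangular with respect to the monomials.
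\end{proof}

\section{The upper bound for $\dim M_{d_1,d_2}$}

We show that $c_n(d,k)$ increases with $n$, and then compute it for large $n$ from \eqref{eq:area}. The first step is the stabilization of \cite[\S4]{LL}, written for Dyck words as in \cite{LLL2}. The encoding of binary words by partitions in the second step also appears in \cite{Haw1}.

\begin{lem}\label{lem:shift}
We have $c_n(d,k)\le c_{n+1}(d,k)$. The inequality is strict if some Dyck word of length $n+1$ with dinv $d$ and deficit $k$ has more than one zero.
\end{lem}

\begin{proof}
The injection $w\mapsto(0,w_1+1,\dots,w_n+1)$ preserves dinv. It raises the area by $n=\binom{n+1}2-\binom n2$, so it also preserves the deficit. Every word in its image has exactly one zero.
\end{proof}

\begin{prop}\label{prop:upper}
For all $n\ge1$ and $d,k\in\N$, we have $c_n(d,k)\le p(d,k)$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:shift} we may assume $n>k+2d$. Following \eqref{eq:area}, let $w$ have length $n$, area $d$ and deficit $k$. Exactly $k+d$ pairs $i<j$ are not counted by $\dinv(w)$, and $w$ has at least $n-d>k+d$ zeros. An entry greater than $1$ would form an uncounted pair with every zero. Hence $w$ consists of $d$ ones and $n-d$ zeros, and the uncounted pairs are those in which a zero precedes a one.

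For each one, record the number of zeros other than $w_1$ that precede it. We obtain a weakly increasing sequence of $d$ nonnegative integers with sum $k$, and this sequence determines $w$. There are $p(d,k)$ such sequences.
\end{proof}

\section{The lower bound for $\dim M_{d_1,d_2}$}

We pass from one bi-degree to the next with the operator
$$E=\sum_{i=1}^n y_i\frac{\partial}{\partial x_i}.$$

\begin{lem}\label{lem:sl2}
If $a>b\ge0$, then $E$ induces an injection $M_{a,b}\to M_{a-1,b+1}$.
\end{lem}

\begin{proof}
The derivations $E$ and $F=\sum x_i\,\partial/\partial y_i$ preserve $\m$ and each ideal $(x_i-x_j,y_i-y_j)$, so they act on $M$. The commutator $FE-EF$ acts on $M_{a,b}$ as the scalar $a-b$. Thus $M$ is a finite-dimensional representation of $\mathfrak{sl}_2$, in which $M_{a,b}$ has weight $a-b$ and $E$ is the lowering operator. In any such representation the lowering operator is injective on each weight space of positive weight \cite[\S7.2]{Hum}.
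\end{proof}

\begin{thm}\label{thm:basis}
Suppose $0\le d_2\le d_1$ and $0\le k=\binom n2-d_1-d_2\le n-3$. Put $r=\min(d_2,n-1)$. Then the polynomials
$$E^{\,d_2-r}\Delta(D(\lambda,r)),\qquad\lambda\in\Pi_{d_2,k},$$
form a basis of $M_{d_1,d_2}$. In particular $\dim M_{d_1,d_2}=p(d_2,k)$.
\end{thm}

\begin{proof}
If $\lambda\in\Pi_{d_2,k}$ has $\ell$ parts, then $\lambda_1+\ell\le k+1\le n-2$ and $\ell\le r$. So $D(\lambda,r)$ is defined. By Proposition \ref{prop:JT} and Lemma \ref{lem:indep}, the $\Delta(D(\lambda,r))$ have independent images under $\varphi$. By Lemma \ref{lem:phi} they are independent in $M_{d_1+d_2-r,\,r}$.

Each of the $d_2-r$ applications of $E$ starts from a bi-degree $(a,b)$ with $a>d_1\ge d_2>b$, so it preserves independence by Lemma \ref{lem:sl2}. This gives $p(d_2,k)$ independent elements of $M_{d_1,d_2}$. They span it by \eqref{eq:dim} and Proposition \ref{prop:upper}.
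\end{proof}

\begin{rem}
The operator $e^{tE}$ substitutes $x_i+ty_i$ for $x_i$. For $d_2\ge n$ the basis elements are therefore given in closed form by
$$E^j\Delta(D)=j!\sum_{\substack{j_1+\dots+j_n=j\\ 0\le j_i\le a_i}}\binom{a_1}{j_1}\cdots\binom{a_n}{j_n}\,\Delta\big((a_i-j_i,\,b_i+j_i)_{1\le i\le n}\big).$$
\end{rem}

\section{The cases of equality}

It remains to treat $k\ge n-2$. The word used in Case 3 below corresponds to the point configuration used in \cite[\S6]{LL}.

\begin{proof}[Proof of Theorem \ref{thm:B}]
We may assume $\delta=d_2\le d_1$. By \eqref{eq:dim} and Proposition \ref{prop:upper},
$$\dim M_{d_1,d_2}=c_n(\delta,k)\le p(\delta,k).$$
For $k\le n-3$, Theorem \ref{thm:basis} gives equality and a basis. Suppose now that $k\ge n-2$.

\smallskip
\noindent\textsc{Case 1:} $\delta=0$. The only word of area $0$ is $(0,\dots,0)$, and its deficit is $0$. By \eqref{eq:area}, $c_n(0,k)=p(0,k)$. For $k>0$ the basis is empty. For $k=0$ it is the Vandermonde determinant $\Delta((0,0),\dots,(n-1,0))$, whose image under $\varphi$ is $1$.

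\smallskip
\noindent\textsc{Case 2:} $\delta=1$. Here $p(1,k)=1$. A word of area $1$ has a single one, in any position $j$ with $2\le j\le n$, and its deficit is $j-2$. By \eqref{eq:area}, equality holds for $k=n-2$ and fails for $k>n-2$. For $k=n-2$ a basis is
$$\Delta((0,0),(1,0),\dots,(n-2,0),(0,1)),$$
whose image under $\varphi$ is $\rho_{n-2}\ne0$.

\smallskip
\noindent\textsc{Case 3:} $\delta\ge2$. We must show that the inequality is strict. Since $n\le k+2$,
$$4\le2\delta\le\binom{k+2}2-k=\binom k2+k+1\le2\binom k2+2.$$
Hence $k\ge2$ and $0\le\delta-2\le\binom k2$. By Corollary \ref{cor:top} there is a Dyck word $v$ of length $k$ with dinv $\delta-2$ and deficit $0$. Consider the Dyck word
$$w=(0,\,1,\,v_1+2,\dots,v_k+2,\,0)$$
of length $k+3$. The pairs counted by $\dinv(w)$ are those coming from $v$, together with $(1,k+3)$ and $(2,k+3)$. So $\dinv(w)=\delta$. Also $\area(w)=\area(v)+2k+1$, and therefore
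$$\defc(w)=\binom{k+3}2-\binom k2-(2k+1)-2=k.$$
As $w$ has two zeros, Lemma \ref{lem:shift} and Proposition \ref{prop:upper} give
\[
c_n(\delta,k)\le c_{k+2}(\delta,k)<c_{k+3}(\delta,k)\le p(\delta,k).\qedhere
\]
\end{proof}

\end{document}
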